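\documentclass[nofootinbib,prd]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{Cardy-Verlinde entropy as a state count and a sharp entropy bound\\ in Ho\v rava-Lifshitz gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hamiltonian constraint of several homogeneous Ho\v rava-Lifshitz cosmologies is known to take the form of Cardy's formula. That the resulting quantity $S_C$ is an entropy has been an assumption. We derive its statistical meaning for free bosons and fermions with $z=3$ scaling, on closed slices without any symmetry. If $n$ is the effective number of species and $M$ their Lifshitz scale, the logarithm of the number of states is asymptotic to $\sqrt{nGM^2/6\pi}\,S_C$. On slices that are large and weakly curved in units of $M$, every quantum state of the strongly self-gravitating phase obeys $S\le S_C$ if and only if $nGM^2\le 6\pi$. No limit is placed on the temperature or the density. At the threshold, $S_C$ is both an upper bound and the asymptotic count of states. For scalar fields we give explicit geometric conditions, and for conformal coupling we obtain a version that holds at arbitrarily high curvature and is controlled by the Yamabe constant.
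\end{abstract}

\maketitle

\section{Introduction}

A theory of quantum gravity is expected to limit the entropy that a universe can contain. In cosmology the proposed limit grows with the expansion rate \cite{hubble}. Verlinde normalized it as $S\le VH/2G$ for a strongly self-gravitating closed universe of volume $V$, and observed that the Friedmann equation expresses $VH/2G$ through Cardy's formula \cite{ver,cardy}. Free relativistic radiation violates this limit at high enough temperature, so its validity depends on ultraviolet physics. Ho\v rava-Lifshitz (HL) gravity \cite{horava} makes a definite proposal for that physics: at short distances time scales like length to the power $z=3$. One can therefore ask whether Verlinde's entropy counts and bounds the states of matter in this theory.

Verlinde's rewriting of the constraint has been extended to other fluids \cite{youm} and to Bianchi models \cite{opq,hq}. Luongo, Pisani and Quevedo \cite{lpq} carried it over to HL gravity for the Friedmann-Lema\^itre-Robertson-Walker (FLRW) models and for Bianchi types I, V and IX. They assumed Cardy's formula and chose its parameters so as to reproduce the constraint. An HL black hole was treated in a similar spirit in \cite{sj}. On the statistical side, Kutasov and Larsen showed that free conformal fields do not obey Verlinde's formula \cite{kl}. Brustein, Foffa and Veneziano found that conformal matter with $n$ species respects the related causal bound $S\lesssim\sqrt{EV/G}$ \cite{bv} at temperatures below about $(nG)^{-1/2}$ \cite{bfv}. The law $S\propto\sqrt{EV/G}$ has also been proposed as an equation of state at high density \cite{stiff}. It is known that a hot Lifshitz gas in flat space behaves as if spacetime had dimension $1+3/z$ \cite{ch}, which is two for $z=3$, and Lifshitz states on a circle have been counted by means of partitions \cite{mnpt}. These last observations are our starting point. The idea that ultraviolet physics may protect an entropy bound has been examined for flat FLRW models in loop quantum cosmology \cite{awe}.

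In this work we replace the assumption of \cite{lpq} by a derivation, and we remove homogeneity. We show that the entropy $S_C$ found there gives the asymptotic number of states of $z=3$ matter, up to a factor that is independent of the geometry. Our main result is that the same factor decides whether $S_C$ bounds the von Neumann entropy of all states, in or out of equilibrium. The criterion is $nGM^2\le6\pi$. High-temperature scaling cannot establish this, because at the threshold the bound is saturated to leading order and curvature corrections could have either sign. The proof rests on an inequality between energy and entropy which holds at every energy with the optimal leading constant. To our knowledge, neither this inequality nor the criterion has appeared before.

The paper is organized in the following way. Section \ref{sec:hor} puts the constraint of a general slice in Cardy form. In Sec.~\ref{sec:mat} we count the matter states and prove the energy-entropy inequality. Section \ref{sec:cve} contains the entropy bound, its application to homogeneous models and its extension to high curvature. Section \ref{sec:con} discusses the scope of the results. The spectral estimates behind the explicit constants are derived in the Appendix.

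\section{The Ho\v rava-Lifshitz setting}
\label{sec:hor}

We set $\hbar$ and the low-energy speed of light equal to one. In terms of the lapse $N$, the spatial metric $g_{ij}$ and the extrinsic curvature $K_{ij}$, the gravitational action is
\begin{equation}
I=\frac{1}{16\pi G}\int dt\,d^3x\,\sqrt g\,N\left(K_{ij}K^{ij}-\lambda K^2+U\right),\qquad \lambda>\frac13\,.
\end{equation}
The potential $U=R-2\Lambda+\dots$ is built from the spatial curvature and its derivatives. For the action used in \cite{lpq} one has $\kappa^2=32\pi G$ and
\begin{equation}
U=\frac{\kappa^4\mu^2\,(R-6\Lambda_W)^2}{192(3\lambda-1)}-\frac{\kappa^4}{4\nu^4}\left|C_{ij}-\frac{\mu\nu^2}{2}\Big(R_{ij}-\frac13Rg_{ij}\Big)\right|^2 ,
\end{equation}
where $C_{ij}$ is the Cotton tensor. Nothing below depends on this particular choice.

Let $(\Sigma,g)$ be a smooth, closed, connected slice of volume $V$. We call the unit-volume metric $V^{-2/3}g$ its shape, and we denote volume averages by a bar. The Hamiltonian constraint, integrated over $\Sigma$, reads
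\begin{equation}
\overline{\lambda K^2-K_{ij}K^{ij}}+\mathcal R=\frac{16\pi GE}{V}\,,\qquad \mathcal R\equiv\overline U\,,
\label{con}
\end{equation}
where $E$ is the matter energy. This is the whole Hamiltonian constraint if the lapse depends on time only (the projectable theory). Otherwise it follows from the local constraint. For noncompact homogeneous models we apply (\ref{con}) to a bounded comoving cell.

Define
\begin{equation}
S_C^2=\frac{V^2}{24G^2}\;\overline{\lambda K^2-K_{ij}K^{ij}}\,,\qquad
S_{BH}^2=\frac{V^2}{24G^2}\,\mathcal R_+\,,\qquad E_g=\frac{V\mathcal R}{16\pi G}\,,
\end{equation}
with $x_+=\max(x,0)$. For a diagonal Bianchi metric with Hubble parameters $H_i$,
\begin{equation}
S_C^2=\frac{V^2}{4G^2}\Big[\frac{\lambda-1}{6}\sum_iH_i^2+\frac\lambda3\sum_{i<j}H_iH_j\Big],
\end{equation}
which is the entropy of \cite{lpq}. The constraint becomes
\begin{equation}
S_C^2=\frac{2\pi V}{3G}\,(E-E_g)\,,\qquad\text{while}\qquad S_{BH}^2=\frac{2\pi V}{3G}\,(E_g)_+\,.
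\label{SC}
\end{equation}
Write $\mathcal R=6k/a_*^2$ with $k\in\{0,\pm1\}$, where $a_*>0$ is arbitrary if $\mathcal R=0$. Then (\ref{SC}) is the Cardy formula
\begin{equation}
S_C=2\pi\sqrt{\frac c6\Big(L_0-k\frac{c}{24}\Big)}\,,\qquad c=\frac{3V}{\pi Ga_*}\,,\qquad L_0=\frac{a_*E}{3}\,.
\label{cardy}
\end{equation}
For $k=1$ and $S_B=2\pi L_0$ it is also the Pythagorean relation $S_C^2+(S_B-S_{BH})^2=S_B^2$. Following \cite{ver}, we call the universe strongly self-gravitating when $S_C^2\ge S_{BH}^2$. This means $S_B\ge S_{BH}$ if $k=1$, and it holds for all $E\ge0$ if $k\le0$.

So far we have only rewritten the constraint, as one may expect to do in any Hamiltonian theory of gravity \cite{opq}. To learn whether $S_C$ is an entropy, we must specify the matter.

\section{Cosmological matter}
\label{sec:mat}

We take finitely many free quantum fields on the slice. Each comes with a non-negative spatial operator: $-\Delta+\xi R$ for a scalar, the square of the Dirac operator for a spinor, and the Hodge Laplacian on transverse one-forms for a Maxwell field. Every positive eigenvalue $\varepsilon_j$ labels one bosonic or fermionic oscillator. Zero modes, if present, are not counted. On a bounded cell we consider only scalars, with a smooth boundary and Dirichlet conditions. The frequencies and the Hamiltonian are
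\begin{equation}
\omega_j^2=m_j^2+\varepsilon_j+2\sigma\frac{\varepsilon_j^2}{M^2}+\frac{\varepsilon_j^3}{M^4}\,,\qquad \mathsf H=\sum_j\omega_j\,\mathsf n_j\,.
\label{disp}
\end{equation}
Here $\sigma>0$, $m_j$ is the mass of the field to which the mode belongs, and $\mathsf n_j$ is the occupation number. A state is any density matrix $\rho$ on Fock space with finite energy $E=\mathrm{Tr}\,\rho\mathsf H$, and its entropy is $S=-\mathrm{Tr}\,\rho\ln\rho$. Energy is measured from the vacuum of the slice, and any vacuum energy is regarded as part of $E_g$.

Let $n_b$ and $n_f$ be the numbers of bosonic and fermionic polarizations: one for a real scalar, two for a Maxwell field and four for a Dirac field. We set
\begin{equation}
n=n_b+\frac{n_f}{2}\,,\qquad A=\frac{nM^2V}{9}\,.
\end{equation}
We shall repeatedly use Gibbs' inequality. For any state, any $\beta>0$ and any non-negative operator $\mathsf H'$ with finite partition function,
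\begin{equation}
S\le\beta\langle\mathsf H'\rangle+\ln\mathrm{Tr}\,e^{-\beta\mathsf H'}.
\label{gibbs}
\end{equation}

\subsection{The number of states}

By Weyl's law, the number of bosonic (fermionic) eigenvalues below $x$ is asymptotic to $n_{b(f)}Vx^{3/2}/6\pi^2$. The numbers of frequencies below $\omega$ therefore obey $D_{b(f)}(\omega)\simeq n_{b(f)}M^2V\omega/6\pi^2$. The modes are thus equally spaced on average, as in a two-dimensional conformal theory, and the count is of Hardy-Ramanujan type \cite{hr}.

The lowest frequency is positive, so $D_{b(f)}(\omega)/\omega$ is bounded. Dominated convergence then gives, for $Z=\mathrm{Tr}\,e^{-\beta \mathsf H}$ and $\beta\to0$,
\begin{equation}
\ln Z=\beta\int_0^\infty\left[\frac{D_b(\omega)}{e^{\beta\omega}-1}+\frac{D_f(\omega)}{e^{\beta\omega}+1}\right]d\omega
\simeq\frac{M^2V}{6\pi^2\beta}\left(\frac{\pi^2n_b}{6}+\frac{\pi^2n_f}{12}\right)=\frac{A}{4\beta}\,.
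\label{lnZ}
\end{equation}
Let $\Omega(E)$ be the number of eigenstates of $\mathsf H$ with energy at most $E$, and let $S_{\max}(E)$ be the supremum of $S$ over states with mean energy at most $E$. The choice $\beta=\sqrt{A/4E}$ in (\ref{gibbs}) yields $\ln\Omega\le S_{\max}\le(1+o(1))\sqrt{AE}$.

For the lower bound, note that (\ref{lnZ}) may be differentiated because $\ln Z$ is convex. The thermal state thus has energy $E_\beta\simeq A/4\beta^2$ and entropy $S_\beta\simeq A/2\beta\simeq\sqrt{AE_\beta}$. Its energy variance is at most $\sum_j\omega_j^2/[4\sinh^2(\beta\omega_j/2)]=O(\beta^{-3})$. By Chebyshev's inequality, the levels within $\beta^{-7/4}$ of $E_\beta$ carry probability at least $1/2$ for small $\beta$. Each such eigenstate has probability at most $\exp(-S_\beta+\beta^{-3/4})$. Hence $\ln\Omega(E_\beta+\beta^{-7/4})\ge S_\beta-\beta^{-3/4}-\ln2$. Since $E_\beta$ is continuous in $\beta$, we obtain
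\begin{equation}
\ln\Omega(E)\simeq S_{\max}(E)\simeq\sqrt{AE}\qquad(E\to\infty).
\label{count}
\end{equation}

\subsection{An inequality valid at every energy}

We now prove that, on suitable slices, all states satisfy
\begin{equation}
E\ \ge\ \frac{9\,S^2}{nM^2V}+v\,b\,\frac{S^{4/3}}{(nV)^{1/3}}\,,\qquad b=\frac34\left(\frac{45}{2\pi^2}\right)^{1/3},
\label{key}
\end{equation}
with a constant $v\ge0$. The first term is $S^2/A$, and (\ref{count}) shows that its coefficient cannot be increased. For $v=1$ the second term is the Stefan-Boltzmann energy of $n$ massless bosons.

Introduce $\mathsf H_1=\sum_j\varepsilon_j^{1/2}\mathsf n_j$ and $\mathsf H_3=\sum_j\varepsilon_j^{3/2}\mathsf n_j$, with partition functions $Z_1$ and $Z_3$. Comparing squared frequencies in (\ref{disp}) gives
\begin{equation}
\mathsf H\ge M^{-2}\,\mathsf H_3+w_0\,\mathsf H_1\,,\qquad w_0=\min(\sigma,1)\,.
\label{split}
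\end{equation}
We will see that the curvature error in the first term has the same power of $S$ as the gain from the second. Consider first a closed slice with $V=1$. The constants $C,C',C'',C_1,C_2$ below are positive and depend only on the shape and the field content.

For each field put $\theta(t)=\sum_je^{-t\varepsilon_j^{3/2}}$. Its Mellin transform is $\Gamma(s)\zeta(3s/2)$, where $\zeta(s)=\sum_j\varepsilon_j^{-s}$. We use two standard facts \cite{dg}. For an operator of Laplace type on a closed three-manifold, $\zeta$ has at most simple poles, at $s=\frac32,\frac12,-\frac12,\dots$ Moreover, $\theta$ has a small-$t$ expansion whose terms are given by the poles of its Mellin transform. The Maxwell case follows by subtracting the scalar spectrum from that of one-forms. The first two poles lie at $s=1$ and $s=1/3$. Summing over the bosonic or the fermionic fields, we get
\begin{equation}
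\left|\theta_{b(f)}(t)-\frac{n_{b(f)}}{6\pi^2t}\right|\le C\,t^{-1/3}.
\label{theta}
\end{equation}
This holds for all $t>0$, because for $t\ge1$ the function $\theta$ decays exponentially and $t^{-1}\le t^{-1/3}$. Expanding the logarithms in $\ln Z_3$, we find for every $\beta>0$
\begin{equation}
\ln Z_3=\sum_{r=1}^\infty\frac{\theta_b(r\beta)+(-1)^{r+1}\theta_f(r\beta)}{r}\le\frac{n}{36\beta}+C'\beta^{-1/3},
\end{equation}
since $\sum r^{-4/3}$ converges. Inequality (\ref{gibbs}) with $1/\beta=18S/n$ now gives
\begin{equation}
\langle\mathsf H_3\rangle\ge\frac{9S^2}{n}-C_1S^{4/3}.
\label{H3}
\end{equation}
Next, the number of $\varepsilon_j\le x$ is at most a constant times $x^{3/2}$ for all $x>0$. Hence $\ln Z_1\le C''\beta^{-3}$ for all $\beta$, and (\ref{gibbs}) with $\beta^{-3}=S/4C''$ gives
\begin{equation}
\langle\mathsf H_1\rangle\ge\frac34(4C'')^{-1/3}S^{4/3}\equiv C_2S^{4/3}.
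\label{H1}
\end{equation}
Both bounds are trivial when $S=0$.

At fixed shape, $\mathsf H_3$ scales as $V^{-1}$ and $\mathsf H_1$ as $V^{-1/3}$. Restoring the volume and using (\ref{split}), we arrive at
\begin{equation}
E\ge\frac{S^2}{A}+\left(w_0C_2-\frac{C_1}{M^2V^{2/3}}\right)\frac{S^{4/3}}{V^{1/3}}\,.
\end{equation}
Thus, for every shape and field content, (\ref{key}) holds with
\begin{equation}
v=\frac{w_0C_2\,n^{1/3}}{2b}>0\qquad\text{whenever}\qquad M^2V^{2/3}\ge\frac{2C_1}{w_0C_2}\,.
\label{vgen}
\end{equation}

\subsection{Explicit constants for scalar fields}

For $n$ real scalars with a common coupling $\xi$, the constant $v$ can be computed. Let $q_0$ be a number such that the eigenvalues $u_j$ of $-\Delta+q_0$ satisfy
\begin{equation}
\sum_j(x-u_j)_+^2\le\frac{V}{4\pi^2}\int_0^\infty(x-u)_+^2\sqrt u\,du\qquad\text{for all }x>0.
\label{riesz}
\end{equation}
The Appendix shows that such a number exists for every compact slice and establishes the values in Table \ref{table1}.

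\begin{table}
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|}
\hline
Slice & $q_0$\\
\hline
flat FLRW and Bianchi I, any cell & $0$\\
open FLRW and Bianchi V of curvature radius $a_1$, any cell & $-1/a_1^2$\\
closed FLRW of radius $a$ & $9/(4a^2)$\\
Bianchi IX with $a_1\ge a_2\ge a_3$ & $\quad5(a_1^2-a_2^2+a_3^2)/a_3^4\quad$\\
\quad any compact slice with an isometric immersion $X$ in $\mathbb R^d$\quad & $\frac14\max|\Delta X|^2$\\
\hline
\end{tabular}
\caption{Shifts for which the inequality (\ref{riesz}) holds}
\label{table1}
\end{center}
\end{table}

Put $q=(q_0-\min_\Sigma\xi R)_+$. By the min-max principle, (\ref{riesz}) also holds for the numbers $u_j=\varepsilon_j+q$, which we use for the rest of this subsection.

To pass from (\ref{riesz}) to a partition function, let $F(u)=-\ln(1-e^{-y})$ with $y=\beta u^p$ and $p\in\{\frac12,\frac32\}$. In terms of $B(y)=y/(e^y-1)$ we have $uF'=-pB$, and two more derivatives give
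\begin{equation}
-u^3F'''(u)=p\left[p^2y^2B''(y)+p(p-3)\,yB'(y)+2B(y)\right].
\end{equation}
The function $B=\frac y2\coth\frac y2-\frac y2$ is convex, because $(t\coth t)''=2(t\coth t-1)/\sinh^2t>0$. It is positive and tends to zero, so it is also decreasing. Since $p<3$, all three terms are positive and $F'''<0$. The representation
\begin{equation}
F(u)=-\frac12\int_0^\infty F'''(x)\,(x-u)_+^2\,dx
\end{equation}
therefore has a positive weight. Integrating (\ref{riesz}) against this weight,
\begin{equation}
\sum_jF(u_j)\le\frac{V}{4\pi^2}\int_0^\infty F(u)\sqrt u\,du=
\begin{cases}V/(36\beta), & p=3/2,\\[2pt] \pi^2V/(90\beta^3), & p=1/2.\end{cases}
\end{equation}
We multiply by $n$, insert the result in (\ref{gibbs}) and optimize over $\beta$. This gives, with the sums running over all $n$ fields,
\begin{equation}
\Big\langle\sum_ju_j^{3/2}\mathsf n_j\Big\rangle\ge\frac{9S^2}{nV}\,,\qquad
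\Big\langle\sum_ju_j^{1/2}\mathsf n_j\Big\rangle\ge b\,\frac{S^{4/3}}{(nV)^{1/3}}\,.
\label{two}
\end{equation}

It remains to compare $\omega_j$ with $u_j$. Let $\varepsilon_1$ be the lowest positive eigenvalue, and define
\begin{equation}
\tau=1+\frac q{\varepsilon_1}\,,\qquad \eta=\frac q{M^2}\,,\qquad v=\min\big(\sigma,\tau^{-1/2}\big)-3\eta\,.
\label{vsc}
\end{equation}
Suppose that $v\ge0$. For $u=\varepsilon+q$ with $\varepsilon\ge\varepsilon_1$ we have $u^3\le\varepsilon^3+3qu^2$, $u^2\le\varepsilon^2+2qu$ and $u\le\tau\varepsilon$. Using these in turn,
\begin{equation}
\left(\frac{u^{3/2}}{M^2}+v\,u^{1/2}\right)^2\le\frac{\varepsilon^3}{M^4}+(2v+3\eta)\frac{\varepsilon^2}{M^2}+(v^2+4v\eta+6\eta^2)\,\tau\varepsilon\le\omega^2.
\end{equation}
The last step uses $2v+3\eta\le2\sigma$ and $v^2+4v\eta+6\eta^2\le(v+3\eta)^2\le1/\tau$. Together with (\ref{two}), this proves (\ref{key}) with the value (\ref{vsc}), whenever that value is non-negative.

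\section{The Cardy-Verlinde entropy}
\label{sec:cve}

We now combine the constraint with the results on matter. The relevant parameter is
\begin{equation}
\gamma^2=\frac{nGM^2}{6\pi}\,,\qquad\text{for which}\qquad A=\gamma^2\,\frac{2\pi V}{3G}\,.
\end{equation}
Equations (\ref{SC}) and (\ref{count}) immediately give the first result.

\medskip
\noindent\textbf{State count.} \emph{On every closed slice, and for every potential $U$ and every $\lambda>1/3$,}
\begin{equation}
\ln\Omega(E)\simeq\gamma\,S_C=2\pi\gamma\sqrt{\frac c6\Big(L_0-k\frac c{24}\Big)}\qquad(E\to\infty).
\label{res1}
\end{equation}

This is special to Ho\v rava's exponent. If $\omega\propto\varepsilon^{z/2}$ at high frequency, the computation (\ref{lnZ}) gives $\ln Z\propto\beta^{-3/z}$, so the thermal entropy grows as $E^{3/(3+z)}$. Its ratio to $S_C$ diverges for $z<3$ and tends to zero for $z>3$.

Our main result concerns states of arbitrary energy.

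\medskip
\noindent\textbf{Entropy bound.} \emph{Consider a slice on which (\ref{key}) holds, with $v$ given by (\ref{vgen}) for general matter or by a non-negative value of (\ref{vsc}) for scalars. Assume that}
\begin{equation}
\mathcal R\le\frac{45}{4}\,v^3M^2.
\label{hyp}
\end{equation}
\emph{Let $S_C$ be fixed by the constraint (\ref{con}). Then the inequality}
\begin{equation}
S^2\le\max\big(S_C^2,\,S_{BH}^2\big)
\label{bound}
\end{equation}
\emph{holds for every state if and only if}
\begin{equation}
nGM^2\le6\pi\,.
\label{crit}
\end{equation}
\emph{In that case $S\le S_C$ throughout the strongly self-gravitating phase, and $S\le S_{BH}$ outside it.}
\medskip

To prove sufficiency, let $\gamma\le1$ and suppose that some state violates (\ref{bound}). Then $S>0$ and $S^2\ge\gamma^2S^2>\gamma^2S_C^2=A(E-E_g)$. Combining this with (\ref{key}),
\begin{equation}
E_g>E-\frac{S^2}{A}\ge v\,b\,\frac{S^{4/3}}{(nV)^{1/3}}\ge0\,.
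\label{step}
\end{equation}
In particular $E_g>0$. The violation also gives $S^2>S_{BH}^2=2\pi VE_g/3G$. We insert this in (\ref{step}), take the cube and divide by $E_g^2$, obtaining $E_g>4\pi^2v^3b^3V/(9nG^2)$. Since $b^3=1215/(128\pi^2)$,
\begin{equation}
\mathcal R=\frac{16\pi GE_g}{V}>\frac{135\pi}{2}\,\frac{v^3}{nG}=\frac{45}{4}\,\frac{v^3M^2}{\gamma^2}\ge\frac{45}{4}\,v^3M^2,
\end{equation}
which contradicts (\ref{hyp}).

For necessity, let $\gamma>1$ and take thermal states with $\beta\to0$. The constraint (\ref{con}) is solved by $K_{ij}=Hg_{ij}$ with constant $H$ and $3(3\lambda-1)H^2=16\pi GE/V-\mathcal R$. These states carry no momentum density, so the data satisfy all the constraints of the projectable theory. Along this family $S_{BH}$ is fixed, $S_C\to\infty$ and $S/S_C\to\gamma>1$. Hence (\ref{bound}) fails, and the proof is complete.

At $nGM^2=6\pi$, the entropy of \cite{lpq}, with its own normalization, is therefore an upper bound which the number of states saturates asymptotically. The count agrees with (\ref{cardy}) at leading order only. Indeed, for $v>0$, Eqs.~(\ref{count}) and (\ref{key}) show that $\sqrt{AE}-S_{\max}$ grows at least as $E^{1/6}$, whereas the term $kc/24$ changes $S_C$ by $O(E^{-1/2})$. The count thus tests the product $cL_0$. The bound (\ref{bound}) holds with the term $kc/24$ included.

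\subsection{Homogeneous models}

Table \ref{table1} makes the result explicit for scalar matter in all the models of \cite{lpq}. In flat FLRW and Bianchi I one has $q=0$. The same is true in open FLRW and Bianchi V if $\xi\le1/6$, since there $R=-6/a_1^2$. In these cases (\ref{key}) holds with $v=\min(\sigma,1)$, for cells of any size and for any anisotropy.

In closed FLRW with $\xi=1/8$ one has $\varepsilon_1=3/(4a^2)$, $q=3/(2a^2)$ and $\tau=3$. For $\sigma\ge1/\sqrt3$ this gives $v=1/\sqrt3-9/(2a^2M^2)$. If $aM\ge5$, then $v>0.397$ and $45v^3/4>0.7$. The criterion (\ref{crit}) therefore applies whenever
\begin{equation}
aM\ge5\,,\qquad\mathcal R\le0.7\,M^2,
\end{equation}
whatever the density and the expansion rate. Bianchi IX is covered in the same way by the fourth line of the table.

The reality of $S_C$ was used in \cite{lpq} to restrict the Hubble parameters. Inequality (\ref{key}) strengthens that restriction. In Bianchi I with $\Lambda=0$, for example, it gives
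\begin{equation}
(\lambda-1)\sum_iH_i^2+2\lambda\sum_{i<j}H_iH_j\ \ge\ \frac{144\pi G}{nM^2}\left(\frac SV\right)^2,
\end{equation}
with an optimal coefficient. One can also read (\ref{crit}) as a restriction on $\lambda$. The Newton constant that appears in the Friedmann equation is $G_{\rm cos}=2G/(3\lambda-1)$, and in terms of it the criterion becomes
\begin{equation}
\lambda\le\frac13+\frac{4\pi}{nG_{\rm cos}M^2}\,.
\end{equation}

\subsection{Arbitrarily high curvature}

Some geometric hypothesis is unavoidable. Take a flat torus and let one side shrink while the other two stay fixed. The lowest nonzero scalar mode keeps its frequency $\omega_1$. A thermal distribution in this mode with mean occupation one has $S=2\ln2$ and $E=\omega_1$. By (\ref{SC}), both $S_C^2$ and $S_{BH}^2$ tend to zero with $V$. Hence no positive value of $\gamma$ makes (\ref{bound}) true on all geometries.

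For conformally coupled scalars, $\xi=1/8$, a single scale-invariant hypothesis is enough. Assume that the Yamabe constant
\begin{equation}
Y=\inf_{\phi\ne0}\frac{\int_\Sigma\left(|\nabla\phi|^2+\frac18R\phi^2\right)}{\left(\int_\Sigma\phi^6\right)^{1/3}}
\end{equation}
is positive. We use the Cwikel-Lieb-Rozenblum inequality in the form proved by Frank, Lieb and Seiringer \cite{fls} with the method of Li and Yau \cite{ly}; see \cite{conf} for related work on conformal eigenvalues. If an operator $T$ satisfies the generalized Beurling-Deny conditions and $(\phi,T\phi)\ge Y\|\phi\|_6^2$, then for $W\ge0$ the operator $T-W$ has at most $\sqrt e\,Y^{-3/2}\int W^{3/2}$ negative eigenvalues. For $T=-\Delta+R/8$ those conditions hold with the smooth positive ground state $\psi$ as weight, because $(\psi f,T\psi f)=\int(|\nabla f|^2+\varepsilon_1|f|^2)\psi^2$.

Taking $W$ constant and letting it decrease to $\varepsilon_j$, we find for each field
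\begin{equation}
\omega_j\ge\frac{\varepsilon_j^{3/2}}{M^2}\ge j\,\delta\,,\qquad\delta=\frac{Y^{3/2}}{\sqrt e\,M^2V}\,.
\end{equation}
Bounding the sum over $j$ by an integral gives $\ln Z\le n\pi^2/(6\beta\delta)$. Then (\ref{gibbs}) and (\ref{SC}) imply
\begin{equation}
S^2\le\frac{2\pi^2\sqrt e}{3}\,\frac{nM^2VE}{Y^{3/2}}\le\frac{2\pi\sqrt e\;nGM^2}{Y^{3/2}}\,\max\big(S_C^2,S_{BH}^2\big).
\label{yam}
\end{equation}
Consequently, \emph{the bound (\ref{bound}) holds for every state, at every volume and curvature, if $2\pi\sqrt e\,nGM^2\le Y^{3/2}$.} In particular, it can hold all the way to an isotropic singularity.

The dependence on $Y$ in the first inequality of (\ref{yam}) is optimal. Put the lowest mode of each field in a thermal distribution with mean occupation one, and shrink the metric at fixed shape. Then $S^2/(nM^2VE)\to4(\ln2)^2/(V\varepsilon_1^{3/2})$. For the metric $\phi^4g$ with $\phi>0$, the constant test function shows that $V^{2/3}\varepsilon_1$ is at most the quotient in the definition of $Y$. That quotient can be made arbitrarily close to $Y$. In every conformal class with $Y>0$, the best numerical constant therefore lies between $4(\ln2)^2\approx1.9$ and $2\pi^2\sqrt e/3\approx10.8$.

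\section{Final remarks and perspectives}
\label{sec:con}

We have shown that the Cardy-Verlinde entropy of HL cosmology has a statistical meaning which does not rely on homogeneity or on a holographic dual. Up to the factor $\sqrt{nGM^2/6\pi}$, it is the asymptotic logarithm of the number of states of $z=3$ matter. On slices that are large and weakly curved in Lifshitz units, it bounds the entropy of every state in the strongly self-gravitating phase exactly when $nGM^2\le6\pi$.

For relativistic matter, a bound of this kind restricts the temperature \cite{bfv}. Here it restricts only the couplings, and the temperature can be arbitrarily high. The condition has the form of the species bound \cite{dvali}, with the Lifshitz scale in place of the cutoff and with an exact coefficient. Since the argument works slice by slice, it assumes neither an equation of state nor adiabatic evolution.

The results concern free fields on a classical geometry, with zero modes omitted and the energy measured from the instantaneous vacuum. Interactions and the entropy of the gravitational field are not included. For spinors and vectors we have proved that the constants in (\ref{vgen}) exist, but we have not computed them. It would be useful to do so, and to determine the best constant in (\ref{yam}).

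\appendix*

\section{Spectral estimates for the spatial slices}

\emph{General slices.} The following argument combines the sum rules of Harrell and Stubbe \cite{hs}, in the form given for submanifolds in \cite{ehi}, with the monotonicity argument of \cite{hh}. We include it for completeness. By Nash's theorem \cite{nash} there is a smooth isometric immersion $X:\Sigma\to\mathbb R^d$. Let $q_0\ge\frac14\max|\Delta X|^2$, let $\psi_j$ be real orthonormal eigenfunctions of $-\Delta+q_0$ with eigenvalues $u_j$, and put $X_{jk}=\int\psi_jX\psi_k$. We have $[-\Delta,X]\psi=-(\Delta X)\psi-2\nabla X\cdot\nabla\psi$. The two terms are orthogonal in $\mathbb R^d$, since $\Delta X$ is normal to the slice. Completeness then gives
\begin{equation}
\sum_k(u_k-u_j)|X_{jk}|^2=\int|\nabla X|^2\psi_j^2=3\,,\qquad
\sum_k(u_k-u_j)^2|X_{jk}|^2=\int\left(|\Delta X|^2\psi_j^2+4|\nabla\psi_j|^2\right)\le4u_j\,.
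\end{equation}
It follows that
\begin{equation}
\sum_{u_j<x}\left[3(x-u_j)^2-4u_j(x-u_j)\right]\le\sum_{u_j<x}\sum_k(x-u_j)(x-u_k)(u_k-u_j)|X_{jk}|^2\le0\,.
\end{equation}
Indeed, the terms with $u_k<x$ cancel by antisymmetry, and the others are non-positive. For $Q(x)=\sum_j(x-u_j)_+^2$ this inequality reads $xQ'\ge\frac72Q$. Thus $Q(x)/x^{7/2}$ is nondecreasing. By Weyl's law its limit is $4V/(105\pi^2)$, which proves (\ref{riesz}).

For a flat cell, $X$ is the identity and $q_0=0$. For the round sphere in $\mathbb R^4$ one has $|\Delta X|=3/a$, so $q_0=9/(4a^2)$.

\emph{Bianchi V.} The spatial metric $a_1^2dx^2+e^{2x}(a_2^2dy^2+a_3^2dz^2)$ is that of hyperbolic space of radius $a_1$. On the whole space, the spectral density of $P=-\Delta-a_1^{-2}$ per unit volume is exactly $\sqrt u/4\pi^2$ for $u\ge0$. We apply Berezin's argument \cite{ber}. Extend the Dirichlet eigenfunctions $\psi_j$ of the cell by zero. Jensen's inequality gives $(x-u_j)_+^2\le(\psi_j,(x-P)_+^2\psi_j)$. The sum of the right-hand sides is the integral over the cell of the diagonal kernel of $(x-P)_+^2$. This is (\ref{riesz}) with $q_0=-1/a_1^2$.

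\emph{Bianchi IX.} The slice is $SU(2)$ with the left-invariant metric $\mathrm{diag}(a_1^2,a_2^2,a_3^2)$, normalized so that $a_i=a$ gives the sphere of radius $a$. We order the axes so that $a_1\ge a_2\ge a_3$. Let $\chi$ be a unit vector in a unitary representation $\mathcal D$ with angular momenta $J_i$, and put $T_i=2J_i$. The map $X(h)=\mathcal D(h)\chi$ has induced metric $\mathrm{Re}(T_i\chi,T_j\chi)$. With $\Delta$ the Laplacian of the slice, it satisfies $|\Delta X|=|\sum_ia_i^{-2}T_i^2\chi|$. In a direct sum of maps $\sqrt{t_\alpha}X_\alpha$, both the induced metric and $|\Delta X|^2$ add with weights $t_\alpha$. We build an isometric immersion from two kinds of summands.

First take spin one with $T_3\chi=0$ and weight $(a_2^2-a_3^2)/4$. This contributes $(a_2^2-a_3^2)\,\mathrm{diag}(1,1,0)$ to the metric. Its contribution to $|\Delta X|^2$ is
\begin{equation}
4(a_2^2-a_3^2)\left(\frac1{a_1^2}+\frac1{a_2^2}\right)^2\le\frac{16(a_2^2-a_3^2)}{a_2^4}\le\frac4{a_3^2}\,.
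\end{equation}
The metric that remains to be produced is $a_3^2\,\mathrm{diag}(r,1,1)$, where $r=(a_1^2-a_2^2+a_3^2)/a_3^2$ satisfies $1\le r\le a_1^2/a_3^2$.

Next take the highest-weight vector along the first axis in spin $l/2$, with weight $a_3^2/l$. Then $T_1\chi=l\chi$ and $T_{2,3}^2\chi=l\chi\pm J_-^2\chi$, where $|J_-^2\chi|^2=2l(l-1)$. This contributes $a_3^2\,\mathrm{diag}(l,1,1)$ to the metric. For $l\le2a_1^2/a_3^2$, its contribution to $|\Delta X|^2$ is
\begin{equation}
a_3^2\,l\left(\frac l{a_1^2}+\frac1{a_2^2}+\frac1{a_3^2}\right)^2+2(l-1)\,a_3^2\left(\frac1{a_3^2}-\frac1{a_2^2}\right)^2\le\frac{18l-2}{a_3^2}\,.
\end{equation}
We use the convex combination of $l=\lfloor r\rfloor$ and $l=\lceil r\rceil\le2r$ whose mean is $r$. The total map is isometric, and $|\Delta X|^2\le(18r+2)/a_3^2\le20r/a_3^2$. Hence (\ref{riesz}) holds with $q_0=5r/a_3^2$, as stated in Table \ref{table1}.

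\end{document}
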